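\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\rH}{\widetilde{H}}
\DeclareMathOperator{\im}{im}

\begin{document}

\title[A short proof of a loop space decomposition]
      {A short proof of the Beben--Theriault loop space decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Beben and Theriault decomposed the loops on simply-connected four-manifolds,
highly connected manifolds and certain connected sums by means of one general
theorem about $CW$-complexes. We give a short proof of that theorem, under
weaker hypotheses, without computing the homology of any loop space. The main
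point is that the homotopy intersection of two dual spheres has periodic
reduced cohomology, and so is contractible. We then recover the decompositions
for manifolds, adding an argument for definite intersection forms, to which
the general theorem does not apply.
\end{abstract}

\maketitle

\section{Introduction}

A closed simply-connected four-manifold is determined up to homotopy by its
intersection form~\cite{Mi}. Very little of this form survives looping. Duan
and Liang~\cite{DL} showed that the homotopy groups depend only on its rank,
and Beben and Theriault~\cite{BT1} proved the same for the homotopy type of
the loop space. They also treated $(n-1)$-connected $2n$-manifolds and
connected sums. Basu and Basu~\cite{BB} used Koszul duality and bases of
quadratic Lie algebras to obtain such decompositions for all $n$, including
$n=4,8$. The subject has since been extended to many other Poincar\'e duality
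complexes~\cite{BT2,ST,Hu,BCHST}.

Our purpose is to simplify the proof of the main theorem of~\cite{BT1}. We
first recall what it says about manifolds, beginning with the classification.
All manifolds are closed and simply-connected.

\begin{theorem}\label{classify}
Let $M$ and $N$ be manifolds of the same dimension. In each of the following
cases, $\Omega M\simeq\Omega N$ precisely when $M$ and $N$ have the same Betti
numbers:
\begin{enumerate}
\item[(a)] the dimension is four;
\item[(b)] both are $(n-1)$-connected of dimension $2n$, with $n\notin\{2,4,8\}$;
\item[(c)] both are connected sums of products of two spheres.
\end{enumerate}
\end{theorem}

The classification is read off from explicit decompositions. Write
$X\ltimes J=(X\times J)/(X\times\ast)$ for the half-smash. If $J$ is a
suspension then
\begin{equation}\label{half}
X\ltimes J\simeq J\vee(J\wedge X),
\end{equation}
because $X\ltimes\Sigma J'=\Sigma(X_+)\wedge J'$ and
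$\Sigma(X_+)\simeq S^1\vee\Sigma X$. For a manifold or Poincar\'e duality
complex $M$, write $\bar M$ for $M$ with its top cell removed.

\begin{theorem}\label{four}
Let $M$ be a four-manifold with second Betti number $k$. For $k=0$ we have
$M\simeq S^4$, and for $k=1$ we have $\Omega M\simeq S^1\times\Omega S^5$. For
$k\geq2$, put $J=\bigvee_{k-2}(S^2\vee S^3)$. Then
\[\Omega M\simeq S^1\times\Omega(S^2\times S^3)\times
  \Omega\bigl(J\vee(J\wedge\Omega(S^2\times S^3))\bigr).\]
\end{theorem}

\begin{theorem}\label{wall}
Let $n\geq2$ and let $M$ be an $(n-1)$-connected Poincar\'e duality complex of
dimension $2n$ with $n$th Betti number $k\geq2$. Put $J=\bigvee_{k-2}S^n$. Then
\[\Omega M\simeq\Omega(S^n\times S^n)\times
  \Omega\bigl(J\vee(J\wedge\Omega(S^n\times S^n))\bigr),\]
and $\Omega\bar M\to\Omega M$ has a right homotopy inverse.
\end{theorem}

\begin{theorem}\label{sum}
Let $2\leq m\leq r$ and let $M$ and $N$ be manifolds of dimension $m+r$.
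Assume that $\bar N\simeq S^m\vee S^r$ and that $H^*(N)\cong H^*(S^m\times S^r)$
as rings. Then
\[\Omega(M\#N)\simeq\Omega(S^m\times S^r)\times
  \Omega\bigl(\Omega(S^m\times S^r)\ltimes\bar M\bigr),\]
and $\Omega(\bar M\vee\bar N)\to\Omega(M\#N)$ has a right homotopy inverse.
\end{theorem}

Theorems~\ref{four} and~\ref{sum} incorporate small corrections to the printed
statements, which are explained in Remark~\ref{corrections}.

The main theorem behind these results is~\cite[Theorem~2.6]{BT1}, our
Theorem~\ref{main}. It concerns a complex $P=(J\vee S^m\vee S^r)\cup e^{m+r}$
whose quotient $Q=P/J$ has the cohomology ring of $S^m\times S^r$. There are two
things to prove: that $\Omega Q\simeq\Omega S^m\times\Omega S^r$, and that the
homotopy fibre of $P\to Q$ is $\Omega Q\ltimes J$. In~\cite{BT1} the first is
done by calculating $H_*(\Omega Q)$, comparing it with the Pontryagin algebra of
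$\Omega(S^m\vee S^r)$, and applying the Hilton--Milnor theorem. The second is a
calculation in a spectral sequence of $H_*(\Omega Q)$-modules, with separate
cases $m<r$ and $m=r$. The second step was later subsumed in a general theorem
of Beben and Theriault~\cite{BT2}, of which Kishimoto and Minowa~\cite{KM} gave
an elementary proof. The shortest previous route that we know of combines this
with the original first step. Huang~\cite{Hu} has recently treated the case in
which the top cell of $Q$ is attached by a multiple of the Whitehead product.
This supplies a map $Q\to S^m\times S^r$ that is not available in general.

We replace the first step by the following observation. The two axes of
$S^m\times S^r$ meet in a point, and the same is true homotopically in $Q$: the
homotopy pullback $W$ of $S^m\to Q\leftarrow S^r$ is contractible. Indeed,
multiplication by the class dual to $S^r$ shows that $\rH^*(W)$ is periodic,
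and a periodic sequence that vanishes in negative degrees is zero. We have not
found this argument in the literature. It uses no Pontryagin products, no
Hilton--Milnor theorem, no description of the attaching map and no division
into cases. For the second step we include a brief direct proof of the known
result. The two steps make up Section~\ref{sec:general}, which is the whole
proof of the main theorem.

Section~\ref{sec:cons} deduces the statements about manifolds. One case of
Theorem~\ref{wall} is not a consequence of the main theorem, here or
in~\cite{BT1}: if the intersection form is definite, there is no suitable
quotient $Q$. Section~\ref{sec:even} settles it by a direct argument that works
for all even $n$.

\section{A general homotopy decomposition}\label{sec:general}

Spaces are based and have the homotopy type of $CW$-complexes. Coefficients are
integral unless stated otherwise. The only tools in this section are Whitehead's
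theorem and the naturality and product structure of the Serre spectral
sequence~\cite[Chapter~XIII]{Wh}.

\begin{definition}\label{def}
Let $2\leq m\leq r$, let $J$ be a simply-connected $CW$-complex, and let
\[\bar P=J\vee S^m\vee S^r,\qquad P=\bar P\cup e^{m+r},\qquad
  Q=P/J=(S^m\vee S^r)\cup e^{m+r}.\]
Let $x\in H^m(Q)$ and $y\in H^r(Q)$ be the classes dual to the two spheres. Call
$P$ \emph{admissible} if $xy$ generates $H^{m+r}(Q)$ and $y^2=0$.
\end{definition}

The complexes of~\cite[Definition~2.1]{BT1} have this shape up to homotopy. They
are required to satisfy $H^*(Q)\cong H^*(S^m\times S^r)$ as rings, together with
conditions on finiteness, connectivity and torsion that we do not need. All of
them are admissible. When $m=r$, one first applies a self-equivalence of
$S^m\vee S^m$ to make $x$ and $y$ correspond to the standard generators.

\begin{lemma}\label{axes}
If $P$ is admissible, the product $\Omega S^m\times\Omega S^r\to\Omega Q$ of the
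two looped inclusions is a homotopy equivalence.
\end{lemma}

\begin{proof}
Replace $S^r\to Q$ by a fibration $G\to E\to Q$ with $E\simeq S^r$, and let
$W\subseteq E$ be the part lying over $S^m$. Then $W$ is the homotopy pullback of
the two inclusions, so there is an exact sequence
\[\cdots\to\pi_j(W)\to\pi_j(S^m)\oplus\pi_j(S^r)\to\pi_j(Q)\to\pi_{j-1}(W)\to\cdots.\]
We must therefore show that $W$ is contractible. The middle map is onto for
$j\leq2$, so $W$ is simply-connected. It remains to show that $\rH^*(W)=0$ with
coefficients in an arbitrary field, which we now fix.

The Serre spectral sequence of $E\to Q$ begins with the algebra
$\A=H^*(Q)\otimes H^*(G)$. Its differentials are derivations vanishing on
$H^*(Q)$, and $Q$ is $(m-1)$-connected, so the first that can be nonzero
is~$d_m$. Now $H^*(Q,S^m)$ has basis $y,xy$. By naturality, the $E_m$-terms for
the pair $(E,W)$ and for $W$ are therefore the subcomplex $y\A$ and the quotient
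complex $\A/y\A$ of $(\A,d_m)$. Since $y^2=0$, $xy\neq0$ and $d_my=0$,
multiplication by $y$ is a bijection
\[\A/y\A\longrightarrow y\A\]
that commutes with $d_m$ up to sign. Each side consists of two columns at
distance~$m$, so neither spectral sequence has any other differential. Hence
\[H^j(W)\cong H^{j+r}(E,W)\qquad\text{for all }j\in\Z.\]

On the other hand, $\rH^*(E)=\rH^*(S^r)$ is spanned by the pullback of
$y\in H^r(Q,S^m)$. So $H^*(E,W)\to\rH^*(E)$ is onto, and the sequence of the pair
gives
\[H^{j+r}(E,W)\cong\rH^{j+r-1}(W)\oplus\rH^{j+r}(S^r).\]
The last summand is one-dimensional for $j=0$ and zero otherwise. Cancelling it
against $H^0(W)$ leaves
\[\rH^j(W)\cong\rH^{j+r-1}(W)\qquad\text{for all }j\in\Z.\]
These groups vanish for $j<0$, and $r>1$, so they all vanish.
\end{proof}

The decomposition in the next lemma is due to Beben and Theriault~\cite{BT2};
see also~\cite{KM}. The idea of its proof, to pull the path fibration back over
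a cofibration, is that of Mather's cube lemma~\cite{Ma}. Keeping track of an
intermediate complex yields the right homotopy inverse at the same time.

\begin{lemma}\label{split}
Let $J\subseteq\bar P\subseteq P$ be any simply-connected $CW$-complexes, each a
subcomplex of the next, and let $Q=P/J$. Suppose that $\Omega\bar P\to\Omega Q$
has a right homotopy inverse $s$. Then there is a homotopy equivalence
\[\Omega Q\times\Omega(\Omega Q\ltimes J)\longrightarrow\Omega P\]
that factors through $\Omega\bar P$.
\end{lemma}

\begin{proof}
Let $\Pi\to Q$ be the path fibration and let $X\subseteq\bar F\subseteq F$ be its
pullbacks to $J\subseteq\bar P\subseteq P$. As $J$ maps to the basepoint,
$X=\Omega Q\times J$. The existence of $s$ makes the fibre inclusion
$\Omega Q\to\bar F$ null homotopic. So $X\to\bar F$ factors up to homotopy
through a map $g\colon\Omega Q\ltimes J\to\bar F$. We claim that $g$ is an
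equivalence when regarded as a map to $F$.

The map $(P,J)\to(Q,\ast)$ is a homology isomorphism. Hence so is
$(F,X)\to(\Pi,\Omega Q)$, being an isomorphism on Serre $E^2$-terms. Since $\Pi$
is contractible, the composite
\[H_{*+1}(F,X)\xrightarrow{\ \partial\ }\rH_*(X)\xrightarrow{\ p_*\ }\rH_*(\Omega Q)\]
is an isomorphism, where $p$ is the projection. Thus $\partial$ is injective and
$\ker p_*$ is a complement to its image, so $\ker p_*$ maps isomorphically onto
$\rH_*(F)$. As $p$ is a retraction, $\ker p_*$ also maps isomorphically onto
$\rH_*(X/\Omega Q)$. Therefore $\Omega Q\ltimes J\to F$ is a homology
isomorphism. The source is simply-connected by van Kampen's theorem, and so is
the target because $\pi_2(P)\to\pi_2(Q)$ is onto. The claim follows.

Multiply $s$ by the loop of $\Omega Q\ltimes J\xrightarrow{g}\bar F\to\bar P$ to
obtain a map $\Omega Q\times\Omega(\Omega Q\ltimes J)\to\Omega\bar P$. Its
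composite into $\Omega P$ is an isomorphism on homotopy groups, by the claim and
because $s$ splits the homotopy sequence of $F\to P\to Q$.
\end{proof}

\begin{theorem}[{Beben--Theriault~\cite[Theorem~2.6]{BT1}}]\label{main}
Let $P$ be admissible. Then:
\begin{enumerate}
\item[(i)] there is a homotopy equivalence
\[\Omega P\simeq\Omega(S^m\times S^r)\times
  \Omega\bigl(\Omega(S^m\times S^r)\ltimes J\bigr),\]
in which the half-smash may be replaced by
$J\vee(J\wedge\Omega(S^m\times S^r))$ when $J$ is a suspension;
\item[(ii)] $\Omega\bar P\to\Omega P$ has a right homotopy inverse.
\end{enumerate}
\end{theorem}

\begin{proof}
Both spheres lie in $\bar P$, so the equivalence
$\Omega S^m\times\Omega S^r\to\Omega Q$ of Lemma~\ref{axes} factors through
$\Omega\bar P$. Thus Lemma~\ref{split} applies. Together with~\eqref{half} it
gives both parts.
\end{proof}

\section{Consequences}\label{sec:cons}

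We apply Theorem~\ref{main} in turn to connected sums, Poincar\'e duality
complexes and four-manifolds.

\begin{proof}[Proof of Theorem~\ref{sum}]
We have $M\#N\simeq(\bar M\vee\bar N)\cup e^{m+r}$, and collapsing $\bar M$
gives $N$. So $M\#N$ is admissible, with $J=\bar M$.
\end{proof}

\begin{proposition}\label{PD}
Let $P$ be a simply-connected Poincar\'e duality complex of dimension $m+r$ such
that $\bar P$ is a wedge of spheres, the lowest having dimension $m$. If $m=r$,
assume that some nonzero class in $H^m(P)$ has square zero. Then the conclusions
of Theorem~\ref{main} hold, with $J$ obtained from $\bar P$ by deleting one
$S^m$ and one $S^r$.
\end{proposition}

\begin{proof}
By duality $m\leq r$ and $H^r(P)\neq0$. Choose an indivisible class $y\in H^r(P)$
with $y^2=0$; when $m<r$ the square vanishes for degree reasons. Duality gives
$x\in H^m(P)$ such that $xy$ is a generator. The classes $x,y$ extend to a basis
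of $\rH^*(\bar P)$. For $m<r$ this is because they are indivisible, and for $m=r$
because the cup product form is unimodular on their span. After a
self-equivalence of $\bar P$, this basis is dual to the wedge summands. Let $J$
be the wedge of the summands not corresponding to $x$ or $y$. Then $H^*(P/J)$
injects into $H^*(P)$ with image spanned by $1,x,y,xy$, so $P$ is admissible.
\end{proof}

This proves Theorem~\ref{wall} for odd $n$, since then $\bar M\simeq\bigvee_kS^n$
and every class of degree $n$ has square zero. For four-manifolds we pass to a
circle bundle, as in~\cite{DL,BT1}.

\begin{proof}[Proof of Theorem~\ref{four}]
If $k=0$ then $M$ is a simply-connected homology sphere. Otherwise let $Z\to M$
be a circle bundle whose Euler class $e$ is indivisible. The boundary map
$\pi_2(M)\to\pi_1(S^1)$ is onto, so $Z$ is a simply-connected five-manifold.
Choose $S^1\to\Omega M$ splitting this boundary map. Its product with
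$\Omega Z\to\Omega M$ is an isomorphism on homotopy groups, so
$\Omega M\simeq S^1\times\Omega Z$.

By duality $e\colon H^2(M)\to H^4(M)$ is onto. The Gysin sequence then gives
$H^2(Z)\cong H^3(Z)\cong\Z^{k-1}$ and $H^4(Z)=0$. So $\bar Z$ can be built from
$k-1$ two-cells and $k-1$ three-cells with zero cellular boundary, that is,
$\bar Z\simeq\bigvee_{k-1}(S^2\vee S^3)$. If $k=1$ then $Z\simeq S^5$, and if
$k\geq2$ then Proposition~\ref{PD} applies to $Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{classify}]
In (a) and (b) the middle Betti number $k$ is the rank of the first homotopy
group of $\Omega M$ that can be nonzero. Conversely $k$ determines $\Omega M$, by
Theorem~\ref{four} and by Theorem~\ref{wall}, whose proof is completed in the
next section. In (b), note that $k=0$ gives a homotopy sphere and that $k=1$ is
excluded by Adams' theorem on Hopf invariant one~\cite{Ad}.

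In (c), Proposition~\ref{PD} applies and shows that the Betti numbers $b_j$
determine $\Omega M$. Let $d$ be the dimension. Applying the Bott--Samelson
theorem to the factors, the Poincar\'e series of $\Omega M$ is
$(1-\sum_{0<j<d}b_jt^{j-1}+t^{d-2})^{-1}$. So $\Omega M$ determines the $b_j$.
\end{proof}

\begin{remark}\label{corrections}
Our statements differ from those in the arXiv version of~\cite{BT1} as follows.
In Theorem~\ref{four} the number of summands is printed there as $k-1$ for $k>2$,
but the rank of $\pi_2(M)$ forces $k-2$. In Theorem~\ref{sum} the condition
$\bar N\simeq S^m\vee S^r$ is treated there as automatic. It has to be assumed,
as $M=S^8$, $N=SU(3)$ shows: $\pi_4(SU(3))=0$ while $\pi_4(S^3\times S^5)\neq0$.
That theorem is also printed with the half-smash expanded as in~\eqref{half}.
This is valid when $\bar M$ is a suspension, but not always. For
$M=\mathbb{C}P^3$ and $N=S^2\times S^4$, the two sides of~\eqref{half} have
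fourth homotopy groups of ranks $1$ and $2$.
\end{remark}

\section{The case of even middle dimension}\label{sec:even}

Let $M$ be as in Theorem~\ref{wall}, with $n$ even. If the cup product form is
definite, say a sum of copies of $E_8$, then no nonzero class of degree $n$ has
square zero, and $M$ is not admissible. The proof of~\cite[Proposition~3.2]{BT1}
overlooks this when it infers the ring structure of $H^*(Q)$ from the product
$xy$ alone. The decomposition is nevertheless known~\cite[Theorem~5.21]{BB}. We
give a direct proof, in which generators are written down in the manner of
Lazard elimination. The first lemma is a variant of a normalization used
in~\cite{BB}.

\begin{lemma}\label{basis}
There is a basis $x_1,\dots,x_k$ of $H^n(M)$ in which the matrix $C=(c_{ij})$ of
the cup product form has first row $(a,1,0,\dots,0)$ for some integer $a$.
\end{lemma}

\begin{proof}
A symmetric unimodular form of rank two is hyperbolic or has an orthogonal
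basis~\cite[II.2.2]{MH}. The first case is clear, and in the second we replace
$x_2$ by $x_2\pm x_1$. If $k\geq3$, change $x_2,\dots,x_k$ so that the first row is
$(a,b,0,\dots,0)$. Here $a$ and $b$ are coprime. Replacing $x_3$ by $x_3+x_1$ gives
the row $(a,b,a,0,\dots,0)$, and one more change of $x_2,\dots,x_k$ gives the
required row.
\end{proof}

Let $R=H_*(\Omega M)$, and let $u_1,\dots,u_k$ be the dual basis of
$V=R_{n-1}\cong H_n(M)$. The homology Serre spectral sequence of the path
fibration of $M$ consists of left $R$-modules and has three columns. Up to sign,
$d^n$ is given by
\[R\xrightarrow{\ \alpha\ }R\otimes V\xrightarrow{\ \beta\ }R,\qquad
  \alpha(f)=\sum_{i,j}c_{ij}\,fu_i\otimes u_j,\qquad\beta(f\otimes v)=fv.\]
As in~\cite{BT1}, it suffices to check this for $f=1$. Then $\beta$ is the
transgression, and $\alpha$ is dual to the cohomology differential
$x_j\otimes u_i^*\mapsto\pm x_jx_i$. From $\beta\alpha=0$ we obtain the relation
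$\sum c_{ij}u_iu_j=0$. Since the path space is contractible, $\ker\beta=\im\alpha$,
and $d^{2n}$ gives isomorphisms
\begin{equation}\label{last}
R_{s-2n+1}\cap\ker\alpha\;\cong\;(R/\im\beta)_s\qquad(s>0).
\end{equation}

Put $u=u_1$, let $D=[u,-]$ be the graded commutator, and let $U$ be the span of
$u_2,\dots,u_k$.

\begin{lemma}\label{span}
There is a basis $w,w_3,\dots,w_k$ of $U$ with the following property. If
$S\subseteq R$ is the subalgebra generated by
\begin{equation}\label{gens}
w,\qquad D^{2j}w_i,\qquad D^{2j+1}u_i\qquad(j\geq0,\ 3\leq i\leq k),
\end{equation}
then $\sum_{j\geq0}Su^j$ is the subalgebra generated by $V$.
\end{lemma}

\begin{proof}
Put $z=u^2$. As $u$ has odd degree, $D$ is an odd derivation with $Dz=0$ and
$D^2=[z,-]$. For $i\geq2$ put $v_i=\sum_{j\geq2}c_{ij}u_j$, and let
$\rho=\sum_{i\geq2}u_iv_i$. By Lemma~\ref{basis} the relation in $R$ reads
\begin{equation}\label{rel}
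Du_2=-az-\rho.
\end{equation}
Applying $D$ and using the symmetry of $C$ gives
$[z,u_2]=-\sum_{i\geq2}[Du_i,v_i]$. Substitute~\eqref{rel} in the term $i=2$ and
set $w=u_2-av_2$. The result is
\begin{equation}\label{rel2}
[z,w]=[\rho,v_2]-\sum_{i\geq3}[Du_i,v_i].
\end{equation}
The coordinate vector of $w$ is the first row of $C$ minus $a$ times the second.
Since $C$ is unimodular, $w$ is indivisible. Extend it to a basis
$w,w_3,\dots,w_k$ of $U$.

Now $S$ contains $U$ and $Du_3,\dots,Du_k$, so $[z,w]\in S$ by~\eqref{rel2}. The
derivation $[z,-]=D^2$ sends every other generator in~\eqref{gens} to a generator.
Hence $[z,S]\subseteq S$, and $S'=\sum_jSz^j$ is a subalgebra. It is generated by
$z$, $U$ and $Du_3,\dots,Du_k$. By~\eqref{rel} and the identity $D^2=[z,-]$, the
derivation $D$ sends these generators into $S'$. Hence $DS'\subseteq S'$, and
$S'+S'u=\sum_jSu^j$ is a subalgebra. It contains $V$ and lies in the subalgebra
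generated by $V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{wall} for even $n$]
The Hurewicz map sends Samelson products to graded
commutators~\cite[Chapter~X]{Wh}. So the elements~\eqref{gens} are realized by
iterated Whitehead products in $\bar M=\bigvee_kS^n$. These define a map
$Y\to\bar M$, where
\[Y=S^n\vee\bigvee_{j\geq0}\,\bigvee_{k-2}S^{n+j(n-1)}
   \simeq S^n\vee(\Omega S^n\ltimes J)\]
by the James splitting of $\Sigma\Omega S^n$. Multiply the loop of this map by the
loop of a map $S^n\to\bar M$ representing $u$, to obtain
\[\phi\colon\Omega Y\times\Omega S^n\longrightarrow\Omega\bar M\longrightarrow\Omega M.\]
By the Bott--Samelson theorem, $H_*(\Omega Y)$ is the tensor algebra on symbols
corresponding to~\eqref{gens}. So the source of $\phi$ has free homology
$T=H_*(\Omega Y)\otimes\Z[u]$, with Poincar\'e series
\[\frac{1}{1-\tau-(k-2)\frac{\tau}{1-\tau}}\cdot\frac1{1-\tau}
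  =\frac1{1-k\tau+\tau^2},\qquad\tau=t^{n-1}.\]
The map $\phi_*$ commutes with right multiplication by $u$, and by
Lemma~\ref{span} its image is the subalgebra generated by $V$.

We prove that $\phi_*$ is bijective by induction on the degree $s$, the case
$s=0$ being clear. By the inductive hypothesis, right multiplication by $u$ is
injective on $R_q$ for $q<s-n+1$. So $\alpha$ is injective there too, because
$\alpha(f)=0$ forces $fV=0$ by the unimodularity of $C$. Taking $q=s-2n+2$, and
$q=s-2n+1$ in~\eqref{last}, we get an exact sequence
\[0\longrightarrow R_{s-2(n-1)}\xrightarrow{\ \alpha\ }R_{s-(n-1)}\otimes V
   \xrightarrow{\ \beta\ }R_s\longrightarrow0.\]
Thus $R_s=R_{s-(n-1)}V$ lies in the image of $\phi_*$. Moreover, the rank of $R_s$
is given by the same recursion as that of $T_s$. A surjection from a finitely
generated free abelian group onto a group of the same rank is bijective, and the
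induction is complete.

Hence $\phi$ is a homology isomorphism between connected $H$-spaces, and so a
homotopy equivalence~\cite[Proposition~4.74]{Ha}. It factors through
$\Omega\bar M$, which gives the right homotopy inverse. Finally, apply
Lemma~\ref{split} to the retraction $Y\to S^n$ that collapses the other spheres.
This gives
\[\Omega Y\simeq\Omega S^n\times\Omega\bigl(\Omega S^n\ltimes(\Omega S^n\ltimes J)\bigr)
  \simeq\Omega S^n\times\Omega\bigl(\Omega(S^n\times S^n)\ltimes J\bigr),\]
and the stated decomposition follows from~\eqref{half}.
\end{proof}

\begin{thebibliography}{BCHST}

\bibitem[Ad]{Ad} J.~F. Adams, \emph{On the non-existence of elements of Hopf
invariant one}, Ann. of Math. \textbf{72} (1960), 20--104.

\bibitem[BB]{BB} Sa.~Basu and So.~Basu, \emph{Homotopy groups of highly connected
manifolds}, Adv. Math. \textbf{337} (2018), 363--416. Numbering as in
arXiv:1510.05195.

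\bibitem[BCHST]{BCHST} S.~Basu, S.~Chenery, R.~Huang, L.~Stanton and S.~Theriault,
\emph{Local inertness of Poincar\'e duality complexes}, arXiv:2608.17563.

\bibitem[BT1]{BT1} P.~Beben and S.~Theriault, \emph{The loop space homotopy type of
simply-connected four-manifolds and their generalizations}, Adv. Math.
\textbf{262} (2014), 213--238. Numbering as in arXiv:1406.0651.

\bibitem[BT2]{BT2} P.~Beben and S.~Theriault, \emph{Homotopy groups of highly
connected Poincar\'e duality complexes}, Doc. Math. \textbf{27} (2022), 183--211.

\bibitem[DL]{DL} H.~Duan and C.~Liang, \emph{Circle bundles over $4$-manifolds},
Arch. Math. \textbf{85} (2005), 278--282.

\bibitem[Ha]{Ha} A.~Hatcher, \emph{Algebraic Topology}, Cambridge University Press,
2002.

\bibitem[Hu]{Hu} R.~Huang, \emph{Homotopy of simply connected complexes with a
spherical pair}, arXiv:2601.02247.

\bibitem[KM]{KM} D.~Kishimoto and Y.~Minowa, \emph{A short elementary proof of Beben
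and Theriault's theorem on homotopy fibers}, arXiv:2308.10416.

\bibitem[Ma]{Ma} M.~Mather, \emph{Pull-backs in homotopy theory}, Canad. J. Math.
\textbf{28} (1976), 225--263.

\bibitem[Mi]{Mi} J.~Milnor, \emph{On simply connected $4$-manifolds}, Symposium
internacional de topolog\'{\i}a algebraica, Mexico City, 1958, 122--128.

\bibitem[MH]{MH} J.~Milnor and D.~Husemoller, \emph{Symmetric Bilinear Forms},
Springer, 1973.

\bibitem[ST]{ST} L.~Stanton and S.~Theriault, \emph{Loop spaces of $n$-dimensional
Poincar\'e duality complexes whose $(n-1)$-skeleton is a co-$H$-space},
arXiv:2502.15385.

\bibitem[Wh]{Wh} G.~W. Whitehead, \emph{Elements of Homotopy Theory}, Graduate Texts
in Mathematics 61, Springer, 1978.

\end{thebibliography}

\end{document}
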